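\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwInput{KwInput}{Input}
\SetKwInput{KwOutput}{Output}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\rt}{root}

\title{Prefix-Sorting Deterministic Finite Automata in \texorpdfstring{$O(m\sqrt{\log n})$}{O(m sqrt(log n))} Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Prefix-Sorting DFAs in $O(m\sqrt{\log n})$ Time}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Pattern matching}
\keywords{Prefix sorting, co-lex order, deterministic finite automata, graph indexing}

\begin{document}

\maketitle

\begin{abstract}
Suffix sorting extends from strings to deterministic finite automata (DFAs): the states of a DFA are partially ordered by the co-lexicographic (co-lex) order of the words reaching them, and a smallest chain partition of this order yields a pattern matching index. For a DFA with $n$ states and $m$ transitions, Kim, Olivares and Prezza [CPM'23] computed such a partition in $O(mn)$ and $O(n^2\log n)$ time, and in $O(m\log n)$ time in the acyclic case. The best bounds known since then are $O(m\log n)$ [Becker et al., ESA'23] and $O(m+n^2)$ [Cotumaccio, ISAAC'23].

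We give a deterministic algorithm that sorts any DFA in $O(m\sqrt{\log n})$ time. It runs in optimal $O(m)$ time when $m\ge n^{1+\varepsilon}$ for any fixed $\varepsilon>0$, and also when $m-n=O(n/\sqrt{\log n})$. We further give a Las Vegas algorithm that sorts any acyclic DFA in optimal $O(m)$ expected time. Both algorithms output a smallest chain partition.
\end{abstract}

%%%%% Section 1
\section{Introduction}

This paper concerns the sorting step needed to index a regular language for pattern matching. When the language is a single string, this step is suffix sorting, which takes linear time on integer alphabets \cite{farach,ksb,koaluru}. Linear time is also enough for labeled trees \cite{xbwt} and for Wheeler DFAs \cite{gagie,alanko}, whose states are totally ordered by the co-lexicographic (co-lex) order of the words reaching them.

On an arbitrary DFA $\mathcal A$, the same rule gives only a partial order $<_{\mathcal A}$. Cotumaccio and Prezza \cite{cp21} (see also \cite{jacm}) showed that a partition of $<_{\mathcal A}$ into $p$ chains yields an index answering queries in $\tilde O(p^2)$ time per pattern character. They computed a smallest chain partition in $O(m^2+n^{5/2})$ time, where $n$ and $m$ count states and transitions. Kim, Olivares and Prezza \cite{kop} reduced the task to sorting $2n$ possibly infinite strings: the infimum and the supremum of the words reaching each state. They sorted these strings in $O(mn)$ or $O(n^2\log n)$ time, and in $O(m\log n)$ time for acyclic DFAs.

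Two incomparable improvements followed. Becker et al.\ \cite{becker} obtained $O(m\log n)$ time for all DFAs by ordered partition refinement. Cotumaccio \cite{cot} obtained $O(m+n^2)$ time by a recursion modeled on induced sorting, and asked whether $O(m)$ is possible. To our knowledge, $O(\min\{m\log n,\ m+n^2\})$ is still the best known bound, even for acyclic DFAs. Recursion is less effective on graphs than on strings because halving the number of states need not reduce the number of transitions.

\subsection{Our results}

Let $k=m-n+1$ be the number of transitions outside a spanning tree of $\mathcal A$. Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that sorts the infimum and supremum strings, and computes a smallest chain partition of $<_{\mathcal A}$, in time
\[
O\!\left(m+k\cdot\min\left\{\sqrt{\log n},\ \frac{\log n}{\log(2+m/n)}\right\}\right).
\]
This is at most $O(m\sqrt{\log n})$, and at most $O(m+n^{1+\varepsilon})$ for every fixed $\varepsilon>0$. It therefore improves on both \cite{becker} and \cite{cot} whenever $m=o(n^2)$. It is linear when $m\ge n^{1+\varepsilon}$ and when $k=O(n/\sqrt{\log n})$. Our second result (Theorem~\ref{thm:acyclic}) is a Las Vegas algorithm for acyclic DFAs with expected running time $O(m)$. We thus answer the question of \cite{cot} for these three classes. We do not settle it in general: on the remaining automata, a factor of at most $O(\sqrt{\log n})$ separates our bound from linear time.

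The main algorithm has two stages. The first repeatedly erases the labels of a constant fraction of the labeled nodes, but leaves those nodes in the graph, so that the number of edges never grows. It combines the run types of Ko and Aluru \cite{koaluru}, which were brought to graphs in \cite{cot}, with the alphabet partition of Je\.z's recompression \cite{jez}. Alone, it would need $\Theta(\log n)$ rounds. We stop after $O(\sqrt{\log n})$ rounds, when there is enough time to treat $K=2^{\Theta(\sqrt{\log n})}$ choices per labeled node explicitly.

The second stage is the main new ingredient. It computes longer and longer prefixes of the unknown strings. In each round, a node keeps its $K$ most promising choices and replaces all others by one lower bound. We prove that a prefix still incomplete after $j$ rounds is matched by $(K+1)^j$ different walks. A deterministic automaton has only polynomially many such walks, so $O(\log n/\log K)$ rounds suffice.

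%%%%% Section 2
\section{Preliminaries}

We write $[i,j]=\{i,\dots,j\}$, and $\epsilon$ for the empty string. Logarithms are in base 2. We use a word RAM with $\Theta(\log n)$-bit words and assume that $n$ exceeds a suitable constant. Characters are integers bounded by a polynomial in $n$.

Let $\mathcal A=(Q,\Sigma,\delta,s,F)$ be a DFA with $n$ states and $m$ transitions, where $\delta$ may be partial. We adopt the conventions of \cite{kop}. Every state is reachable from $s$, no transition enters $s$, and $\mathcal A$ is \emph{input-consistent}: all transitions entering a state $u$ carry the same character $\lambda(u)$. We set $\lambda(s)=\#$, a new character smaller than all of $\Sigma$. Hence $n-1\le m\le n^2$. Remark~\ref{rem:consistency} explains how to sort without input consistency.

The \emph{co-lex order} compares finite or left-infinite strings from right to left, a proper suffix being smaller than the whole string. For a state $u$, let $I_u=\{\alpha\in\Sigma^*:\delta(s,\alpha)=u\}$. Its greatest lower bound and least upper bound among finite and left-infinite strings are the \emph{infimum string} $\inf I_u$ and the \emph{supremum string} $\sup I_u$.

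\begin{definition}
For states $u\neq v$, we write $u<_{\mathcal A}v$ if every word of $I_u$ is co-lex smaller than every word of $I_v$. A \emph{chain partition} is a partition of $Q$ into sets that are totally ordered by $<_{\mathcal A}$.
\end{definition}

The order $<_{\mathcal A}$ has minimum width among the co-lex orders of $\mathcal A$ \cite{jacm}. We compute it through the following result.

\begin{theorem}[{\cite[Thm.~10 and Sec.~3.3]{kop}}]\label{thm:kop}
For states $u\ne v$, we have $u<_{\mathcal A}v$ if and only if $\sup I_u\le\inf I_v$. Given the co-lex ranks of all infimum and supremum strings, a minimum-size chain partition of $<_{\mathcal A}$ can be computed in $O(n)$ time.
\end{theorem}

%%%%% Section 3
\section{A characterization by minimum walks}

In this section we restate the problem on a class of graphs that is closed under the transformations used later. From now on we read transitions backwards. Accordingly, unless stated otherwise, strings are finite or right-infinite and are compared lexicographically, a proper prefix being smaller than the whole string.

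We write $\alpha\sqsubseteq\beta$ if $\alpha$ is a prefix of $\beta$, $\alpha[i..]$ for the suffix starting at position $i$, and $\pre_i(\alpha)$ for the prefix of length $\min\{i,|\alpha|\}$. The map $\pre_i$ is non-decreasing. Since the strings with a given prefix form an interval, we have:

\begin{observation}\label{obs:interval}
If $\alpha\le\beta\le\gamma$ and $\alpha\sqsubseteq\gamma$, then $\alpha\sqsubseteq\beta$.
\end{observation}

\subsection{Letter graphs}

\begin{definition}
A \emph{letter graph} is a finite directed multigraph $G=(V,E)$ in which every node $v$ is either a \emph{letter node}, labeled by a character $\lambda(v)$, or \emph{silent}, with $\lambda(v)=\epsilon$. Exactly one node $z$, the \emph{sink}, has no outgoing edge, and it is silent. No cycle consists only of silent nodes.

The \emph{label} of a walk is the concatenation of the labels of its nodes. A walk is \emph{maximal} if it is infinite or ends in $z$.
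\end{definition}

We use $N$ for the number of letter nodes and $M$ for the number of edges, so $|V|\le M+1$. Labels are kept in $[1,N]$: whenever we use constant-length tuples as labels, we replace them by their ranks using radix sort. The \emph{excess} of $G$ is $M-|V|+1=\sum_{v\ne z}(\mathrm{outdeg}(v)-1)$.

\begin{lemma}\label{lem:equations}
The equations
\begin{equation}\label{eq:bellman}
g(z)=\epsilon,\qquad g(v)=\lambda(v)\cdot\min_{(v,w)\in E}g(w)\quad(v\neq z)
\end{equation}
have a unique solution, denoted $\val$. The \emph{value} $\val(v)$ is the smallest label of a maximal walk from $v$. For constant $i$, all prefixes $\pre_i(\val(v))$ can be computed in $O(M)$ time.
\end{lemma}
\begin{proof}
Put $g_0(v)=g_i(z)=\epsilon$. For $i\ge1$, let $g_i(v)=\lambda(v)\cdot\min_w g_{i-1}(w)$ on letter nodes. Then let $g_i(v)=\min_w g_i(w)$ on the silent nodes $v\ne z$, taken in reverse topological order. Since $\pre_i$ commutes with minima, induction shows that $g_i=\pre_i\circ g_{i+1}$ and that every solution $g$ satisfies $\pre_i\circ g=g_i$. So the limit of the $g_i$ is the unique solution. The recurrence also gives the time bound.

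Following minimizing edges from $v$ gives a maximal walk labeled $\val(v)$, because an infinite walk meets infinitely many letter nodes. Any maximal walk $v=v_0,v_1,\dots$ satisfies $\val(v)\le\lambda(v_0)\cdots\lambda(v_{i-1})\val(v_i)$ for every $i$, so its label is at least $\val(v)$.
\end{proof}

For $v\neq z$, let $\tail(v)=\min_{(v,w)\in E}\val(w)$. An edge $(v,w)$ is \emph{optimal} if $\val(w)=\tail(v)$. An \emph{optimal walk} is a maximal walk made of optimal edges.

To \emph{sort} $G$ means to compute the ranks of the values of its nodes, with equal ranks for equal values. It is enough to rank the letter nodes. The ranks of the silent nodes, and an optimal edge leaving each node other than $z$, then follow in $O(M)$ time.

\begin{definition}
A letter graph is \emph{unambiguous} if, for all letter nodes $u,v$ and every string $\alpha$, at most one walk from $u$ to $v$ has label $\alpha$. Walks using different parallel edges count as different.
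\end{definition}

\subsection{Infimum and supremum strings as values}

Let $G_{\inf}$ have a letter node labeled $\lambda(u)$ for each state $u$, an edge $(u,u')$ for each transition from $u'$ to $u$, and an edge $(s,z)$. Let $G_{\sup}$ be the same graph with the order of $\Sigma\cup\{\#\}$ reversed. Both have $n$ letter nodes, $m+1$ edges and excess $k=m-n+1$.

For a finite or left-infinite string $\alpha$ over $\Sigma$, let $\widehat\alpha$ be its reversal, followed by $\#$ if $\alpha$ is finite. This map turns co-lex order into lexicographic order, and no string in its image is a proper prefix of another.

\begin{lemma}\label{lem:reduction}
The graphs $G_{\inf}$ and $G_{\sup}$ are unambiguous. An optimal walk from $u$ spells $\widehat{\inf I_u}$ in $G_{\inf}$, and $\widehat{\sup I_u}$ in $G_{\sup}$.
\end{lemma}
\begin{proof}
Read backwards, a walk from $u$ to $v$ is a computation of $\mathcal A$ starting in $v$. It is therefore determined by $v$ and by its label.

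The finite maximal walks from $u$ spell exactly the strings $\widehat\alpha$ with $\alpha\in I_u$. An infinite walk spells some $\widehat\alpha$, and every finite suffix of $\alpha$ is a suffix of a word of $I_u$, because all states are reachable. Let $\widehat\gamma$ be the value of $u$ in $G_{\inf}$. Then $\gamma$ is a lower bound of $I_u$ that either lies in $I_u$ or shares arbitrarily long suffixes with words of $I_u$. No larger string can be a lower bound, so $\gamma=\inf I_u$.

No label of a maximal walk is a proper prefix of another, so reversing the alphabet reverses their order. An optimal walk of $G_{\sup}$ thus spells the largest label in the original order, and the symmetric argument applies.
\end{proof}

%%%%% Section 4
\section{Co-lex sorting infimum/supremum strings}

We first give an algorithm for arbitrary letter graphs. We then use it twice, as a first stage and as a subroutine, in a faster algorithm for unambiguous letter graphs. The last subsection treats acyclic DFAs.

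\subsection{\texorpdfstring{$O(m+k\log n)$}{O(m + k log n)}-time shrinking algorithm}

One round of this algorithm removes runs of equal characters and then makes a quarter of the letter nodes silent. In both steps, we identify the new values by checking that they satisfy~\eqref{eq:bellman}.

\begin{lemma}\label{lem:runs}
Given a letter graph $G$, we can build in $O(M)$ time a letter graph $G_1$ with the same nodes, the same letter nodes and at most $M$ edges, such that:
\begin{enumerate}
\item every node has the same rank in $G_1$ as in $G$;
\item no value of $G_1$ begins with two equal characters;
\item if $G$ is unambiguous, so is $G_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha$ be a nonempty string that begins with exactly $\ell\le\infty$ copies of its first character $a$. Define
\[
f(\alpha)=\begin{cases}
(a,0,\ell)&\text{if the run is followed by a smaller character or ends the string,}\\
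(a,1,0)&\text{if }\alpha=a^\omega,\\
(a,2,-\ell)&\text{if the run is followed by a larger character.}
\end{cases}
\]
With triples ordered lexicographically, $f$ is non-decreasing. Let $\Psi(\alpha)$ be the string $f(\alpha[1..])f(\alpha[2..])\cdots$ over the nonempty suffixes of $\alpha$, stopped just after the first suffix of the form $a^\omega$, if there is one. Consecutive symbols of $\Psi(\alpha)$ are different.

The map $\Psi$ is strictly increasing. Indeed, let $\alpha<\beta$ have a longest common prefix of length $c$, so that $\alpha[i..]<\beta[i..]$ for $i\le c+1$. Take the first $i$ at which $\alpha[i..]$ is empty or $f(\alpha[i..])\neq f(\beta[i..])$. Then $i\le c+1$. Neither list stops earlier, since only $a^\omega$ is mapped to $(a,1,0)$. At position $i$, either $\Psi(\alpha)$ has ended or it has the smaller symbol.

To obtain $G_1$, label each letter node $v$ with $f(\val(v))$. If $\val(v)=a^\omega$ for some $a$, also replace the edges leaving $v$ by one edge to $z$. Then $\Psi\circ\val$ satisfies~\eqref{eq:bellman} in $G_1$, which proves (1) and (2). A walk between letter nodes of $G_1$ is a walk of $G$, and its new label determines its old one. This proves (3).

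It remains to compute the new labels. Compute $\pre_2$ of all values. Call a letter node an \emph{exit} if its value does not begin with two equal characters. An exit is \emph{falling} if its triple is $(a,0,1)$ and \emph{rising} if it is $(a,2,-1)$. Let $R$ be the subgraph on the nodes with nonempty value formed by the edges $(u,w)$ such that $u$ is not an exit and $\val(u)$, $\val(w)$ have the same first character. Every node of $R$ other than an exit has an outgoing edge in $R$, namely an optimal one.

Let $\val(u)$ begin with $a$, and consider a walk from $u$ that cannot be extended in $R$. If it is infinite, it spells $a^\omega$. Otherwise it ends in an exit after visiting $\ell$ letter nodes. Continuing optimally in $G$ then gives a label with triple $(a,0,\ell)$ or $(a,2,-\ell)$, according to the type of the exit. An optimal walk from $u$ has one of these forms, so $f(\val(u))$ is the smallest triple obtained in this way.

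Hence, if $u$ reaches a falling exit in $R$, we need the smallest $\ell$. A backward breadth-first search with weights $0$ and $1$ finds it. Among the other nodes, those that reach a cycle of $R$ get $(a,1,0)$. The rest induce an acyclic graph, on which we compute the largest $\ell$ in reverse topological order. All of this takes $O(M)$ time.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $G$ be a letter graph in which no value begins with two equal characters. In $O(M)$ time we can build a letter graph $G_2$ with the same nodes, a subset of the edges, and at most $3N/4$ letter nodes. If $G$ is unambiguous, so is $G_2$. Once $G_2$ is sorted, $G$ can be sorted in $O(M)$ time.
\end{lemma}
\begin{proof}
Given a set $X$ of characters, call a string \emph{marked} if its first character is in $X$ and its second character is absent or outside $X$. The empty string is unmarked. If $\alpha$ is marked, then $\alpha[2..]$ is unmarked. Call a letter node marked if its value is.

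A uniformly random $X$ marks each letter node with probability at least $1/4$. We decide the characters one at a time by the method of conditional expectations. Deciding $a$ involves only the nodes having $a$ among the first two characters of their value. So in $O(N)$ time we find an $X$ that marks at least $N/4$ letter nodes.

To obtain $G_2$, keep an edge $(u,w)$ only if $\pre_2(\val(w))=\pre_2(\tail(u))$. All optimal edges are kept. Make the marked nodes silent, and label each unmarked letter node $v$ with $\pre_3(\val(v))$. Here and below, $\val$ refers to $G$.

Suppose that $x$ and $y$ are consecutive letter nodes of $G$ on a walk of kept edges. Then
\begin{equation}\label{eq:tight}
\pre_2(\val(y))=\pre_2(\val(x)[2..]).
\end{equation}
In particular, $x$ and $y$ are not both marked, so $G_2$ has no silent cycle. If $x$ is unmarked, then by~\eqref{eq:tight} its new label determines the old labels of $x$ and $y$, and whether $y$ is marked. For a walk between letter nodes of $G_2$, the new label therefore determines the old one. So unambiguity is preserved.

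Let $\Phi(\alpha)$ be the string that lists $\pre_3(\alpha[i..])$ for all nonempty unmarked suffixes $\alpha[i..]$, in order of increasing $i$. We claim that $\alpha<\beta$ implies $\Phi(\alpha)<\Phi(\beta)$ in each of two cases:
\begin{enumerate}
\item[(i)] $\alpha$ and $\beta$ are both unmarked;
\item[(ii)] $\pre_2(\alpha)=\pre_2(\beta)$.
\end{enumerate}
We prove (i) by induction on the length of the longest common prefix. It is clear if $\alpha=\epsilon$ or $\pre_3(\alpha)\neq\pre_3(\beta)$. Otherwise both strings have length at least 3, and $\alpha[2..]$, $\beta[2..]$ are both unmarked or both marked. Set $i=2$ or $i=3$, respectively. Then $\alpha[i..]<\beta[i..]$ are unmarked, and $\Phi(\alpha)=\pre_3(\alpha)\Phi(\alpha[i..])$, and likewise for $\beta$. The induction hypothesis applies. In case (ii), either (i) applies directly, or both strings are marked and (i) applies to $\alpha[2..]$ and $\beta[2..]$, which have the same images under $\Phi$ as $\alpha$ and $\beta$.

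By (ii), the minimum of $\Phi(\val(w))$ over the kept edges $(u,w)$ is $\Phi(\tail(u))$. Hence $\Phi\circ\val$ satisfies~\eqref{eq:bellman} in $G_2$. By (ii) again, $G$ is sorted by radix-sorting the pairs $(\pre_2(\val(v)),\ \text{rank of $v$ in $G_2$})$.
\end{proof}

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $G$ be a letter graph of excess at most $k$. In $O(M)$ time we can build a letter graph $G'$ with $N'\le3N/4$ letter nodes, excess at most $k$, and at most $\min\{M,\ N'+2k\}$ edges. If $G$ is unambiguous, so is $G'$. Once $G'$ is sorted, $G$ can be sorted in $O(M)$ time.
\end{lemma}
\begin{proof}
Apply Lemmas~\ref{lem:runs} and~\ref{lem:pairs}, neither of which increases the excess. Then bypass the silent nodes of out-degree one: in reverse topological order, find for each of them the first node of another kind that it reaches, redirect its incoming edges there, and delete it. Parallel edges are retained. This preserves the values, the excess, and the walks between letter nodes. Each deleted node has the value of the node replacing it.

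At most $k$ silent nodes other than $z$ remain, since each has out-degree at least two. So $G'$ has at most $N'+k+1$ nodes and at most $N'+2k$ edges.
\end{proof}

\begin{corollary}\label{cor:basic}
A letter graph of excess $k$ can be sorted in $O(M+k\log(N+1))$ time.
\end{corollary}
\begin{proof}
Shrink until no letter node is left, at which point all values are $\epsilon$. There are $O(\log(N+1))$ rounds. The first costs $O(M)$, and round $i>1$ costs $O((3/4)^iN+k)$, including the later recovery of the ranks.
\end{proof}

The case $k=0$ merges the infimum and supremum strings in linear time. This step takes $O(n\log n)$ time in \cite{becker}.

\begin{corollary}\label{cor:finish}
Given an optimal edge for each state in $G_{\inf}$ and in $G_{\sup}$, we can sort all infimum and supremum strings and compute a minimum-size chain partition of $<_{\mathcal A}$ in $O(n)$ time.
\end{corollary}
\begin{proof}
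Keep only the given edges, identify the two sinks, and use the original alphabet order in both graphs. The result has $2n$ letter nodes and excess $0$. By Lemma~\ref{lem:reduction}, its letter nodes have values $\widehat{\inf I_u}$ and $\widehat{\sup I_u}$. Apply Corollary~\ref{cor:basic} and Theorem~\ref{thm:kop}.
\end{proof}

\subsection{\texorpdfstring{$O(m\sqrt{\log n})$}{O(m sqrt(log n))}-time algorithm}

We now show how to finish quickly once $N$ is much smaller than $M$. Call the letter nodes and the sink \emph{terminals}. A \emph{link} of a letter node $x$ is a walk with at least one edge that goes from $x$ to a terminal and has only silent inner nodes. Every maximal walk from a letter node splits uniquely into links.

There may be far more than $M$ links in total, but the best few of each node can be listed efficiently. We use the sidetrack technique of Eppstein \cite{eppstein}, in a simple form that suffices here.

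\begin{lemma}\label{lem:links}
Consider a letter graph with at most $M$ edges, an integer key for each terminal, and an integer $1\le K\le M$. The key of a link is the key of its endpoint. In $O(M+NK\log^2M)$ total time we can list, for every letter node, the endpoints of its $K+1$ links of smallest key (of all its links, if it has fewer), in non-decreasing key order.
\end{lemma}
\begin{proof}
Give each letter node $x$ a new silent successor $r_x$ that takes over its outgoing edges. Replace silent nodes of out-degree above two by chains of silent nodes of out-degree two. The graph still has size $O(M)$. The links of $x$ now correspond to the paths from $r_x$ that stop at their first terminal.

For each node $u$, compute the smallest key $\mu(u)$ of such a path from $u$. For a terminal, this is its own key. At each non-terminal $u$, choose an edge to a successor $b(u)$ of minimum $\mu$, and call it the \emph{main edge}. The other edge, if present, is the \emph{side edge} and leads to $o(u)$. Give $u$ the weight $\mu(o(u))$, or $\infty$ if it has no side edge.

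The main edges form a forest rooted at the terminals, and $\rt(u)$ has key $\mu(u)$. If $w$ is an ancestor of $u$, let $[u,w)$ be the path from $u$ to $w$ without $w$. Decompose the forest into heavy paths \cite{sleator} and build a balanced tree of minima on each. After this $O(M)$-time preprocessing, a minimum-weight node of any $[u,w)$ can be found in $O(\log^2M)$ time.

Fix $x$. A \emph{bundle} is given by a path from $r_x$ to some node $u$, together with a segment $[u,w)$. It consists of the links that follow this path, then follow main edges to some $y\in[u,w)$, and then take the side edge of $y$. The smallest key in the bundle is the minimum weight in $[u,w)$.

First report $\rt(r_x)$. All other links form the bundle with segment $[r_x,\rt(r_x))$, which we put in a priority queue. Repeatedly extract a nonempty bundle of smallest key. Let $[u,w)$ be its segment and $y$ a minimum-weight node of it. Report $\rt(o(y))$, the endpoint of the link that takes the side edge of $y$ and only main edges afterwards. The rest of the bundle is the disjoint union of three bundles, with segments
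\[
[u,y),\qquad[b(y),w),\qquad[o(y),\rt(o(y))),
\]
and we insert these. The queue always partitions the unreported links, so links are reported in key order. Only the segments need to be stored, and each report costs $O(\log^2M)$ time.
\end{proof}

Algorithm~\ref{alg:layers} builds letter graphs $H_0\subseteq H_1\subseteq\cdots$, whose only silent node is $z$. The graph $H_j$ has layers $0,\dots,j$. Layer $i$ contains a copy $(v,i)$ of each letter node $v$ of $G$, with the same label. We identify $(z,i)$ with $z$.

Let $L_j(v)$ be the value of $(v,j)$. No edge leads to a higher layer, so later rounds do not change this value. A node of a new layer follows its $K$ best links within that layer. All its other links are represented by one \emph{frozen edge} into the previous layer.

\begin{algorithm}[t]
\caption{Sorting an unambiguous letter graph with few letter nodes}\label{alg:layers}
\KwInput{An unambiguous letter graph $G$ with $N\ge 1$ letter nodes, and an integer $K\ge3$}
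\KwOutput{The ranks of the values of the letter nodes of $G$}
$J\gets\lfloor4\log N/\log(K+1)\rfloor+1$\;
$H_0\gets$ layer $0$, with an edge from each $(v,0)$ to $z$\;
sort $H_0$\;
\For{$j\gets0$ \KwTo $J-1$}{
  run Lemma~\ref{lem:links} on $G$, giving each terminal $y$ the rank of $L_j(y)$ as its key\;
  $H_{j+1}\gets H_j$ together with layer $j+1$\;
  \ForEach{letter node $x$, with listed endpoints $y_1,\dots,y_d$}{
    add an edge from $(x,j+1)$ to $(y_i,j+1)$ for each $i\le\min\{d,K\}$\;
    \lIf{$d=K+1$}{add the frozen edge from $(x,j+1)$ to $(y_{K+1},j)$}
  }
  sort $H_{j+1}$ using Corollary~\ref{cor:basic}\;
}
\Return{the ranks of the strings $L_J(v)$}
\end{algorithm}

For a letter node $v$ and a finite string $\alpha$, let $W(v,\alpha)$ count the walks of $G$ that start at $v$, end at a letter node, and spell a prefix of $\alpha$. The next lemma is the core of the analysis.

\begin{lemma}\label{lem:growth}
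For every $j$ and every terminal $v$ of $G$:
\begin{enumerate}
\item $L_j(v)\sqsubseteq\val(v)$;
\item if $L_j(v)\neq\val(v)$, then $W(v,L_j(v))\ge(K+1)^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the sink, $L_j(z)=\val(z)=\epsilon$. For letter nodes we use induction on $j$. We have $L_0(v)=\lambda(v)$, and the walk consisting of $v$ alone proves (2). Assume both claims for $j$.

We first show that $L_{j+1}(v)\le\val(v)$. Split an optimal walk of $G$ from $v$ into links, and copy it in layer $j+1$ as long as each link is among the first $K$ listed for its starting node. If this never fails, we obtain a maximal walk labeled $\val(v)$. Otherwise, let the first failing link go from $x$ to $y$. Then $x$ has a frozen edge, and
\[
L_j(y_{K+1})\le L_j(y)\le\val(y).
\]
Taking the frozen edge and continuing optimally gives a label that is at most $\val(v)$.

Now take an optimal walk of $H_{j+1}$ from $(v,j+1)$. If it does not use a frozen edge out of layer $j+1$, it corresponds to a maximal walk of $G$ with the same label. Then $L_{j+1}(v)=\val(v)$ and both claims hold. Otherwise it uses the frozen edge of some $(x,j+1)$. Let $y_1,\dots,y_{K+1}$ be the endpoints listed for $x$. The part of the walk up to $(x,j+1)$ corresponds to a walk $P$ of $G$ from $v$ to $x$. Writing $\alpha$ for the label of $P$, we have
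\[
L_{j+1}(v)=\alpha\beta,\qquad\text{where }\beta=L_j(y_{K+1}).
\]
For each $i\le K+1$, the string $\alpha\val(y_i)$ labels a maximal walk of $G$ from $v$. Therefore
\begin{equation}\label{eq:sandwich}
\alpha\beta\le\val(v)\le\alpha\val(y_i).
\end{equation}
By induction, $\beta\sqsubseteq\val(y_{K+1})$. Claim (1) follows from~\eqref{eq:sandwich} with $i=K+1$ and Observation~\ref{obs:interval}.

For (2), suppose that $\alpha\beta\ne\val(v)$. The first inequality in~\eqref{eq:sandwich} is then strict. Together with the order of the list, this gives
\[
L_j(y_i)\le\beta<\val(y_i)\qquad\text{for every }i\le K+1.
\]
So $L_j(y_i)\ne\val(y_i)$, and in particular $y_i$ is a letter node. Moreover, $L_j(y_i)\sqsubseteq\beta$, by (1) for $j$ and Observation~\ref{obs:interval}. By (2) for $j$, at least $(K+1)^j$ walks from $y_i$ end at a letter node and spell a prefix of $\beta$.

Prepend to each of these walks the walk $P$ and the $i$-th listed link of $x$. The resulting walks spell prefixes of $\alpha\beta$. They are pairwise different, because the part from the end of $P$ to the next letter node identifies the link. There are at least $(K+1)^{j+1}$ of them.
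\end{proof}

\begin{lemma}\label{lem:layers}
Let $3\le K\le M$. An unambiguous letter graph with $N\ge1$ letter nodes and at most $M$ edges can be sorted in time
\[
O\!\left(\Big(1+\frac{\log N}{\log K}\Big)\big(M+NK\log^2M\big)\right).
\]
\end{lemma}
\begin{proof}
Suppose that $L_j(v)\ne\val(v)$. Then $L_j(v)$ is a proper prefix of $\val(v)$, so it is finite. Along an optimal walk of $H_j$ from $(v,j)$, the values have strictly decreasing lengths, so no node repeats. Thus $|L_j(v)|\le(j+1)N$.

By unambiguity, a walk counted by $W(v,L_j(v))$ is determined by its endpoint and the length of its label. Lemma~\ref{lem:growth} and $K\ge3$ now give
\[
(K+1)^j\le(j+1)N^2\le(K+1)^{j/2}N^2,
\]
that is, $j\le4\log N/\log(K+1)<J$. Hence $L_J=\val$, and Algorithm~\ref{alg:layers} is correct.

In each round, Lemma~\ref{lem:links} costs $O(M+NK\log^2M)$. The graph $H_{j+1}$ has $O(JNK)$ edges and $J=O(\log M)$, so Corollary~\ref{cor:basic} sorts it in $O(NK\log^2M)$ time. There are $J$ rounds.
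\end{proof}

It remains to balance the two stages.

\begin{theorem}\label{thm:main}
Let $\mathcal A$ be an input-consistent DFA with $n$ states and $m$ transitions, and let $k=m-n+1$. We can sort its infimum and supremum strings, and compute a minimum-size chain partition of $<_{\mathcal A}$, deterministically in time
\[
O\!\left(m+k\cdot\min\left\{\sqrt{\log n},\ \frac{\log n}{\log(2+m/n)}\right\}\right).
\]
In particular, the time is $O(m\sqrt{\log n})$, and it is $O(m+n^{1+\varepsilon})$ for every fixed $\varepsilon>0$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:finish}, it is enough to sort $G_{\inf}$ and $G_{\sup}$. Both are unambiguous by Lemma~\ref{lem:reduction}. Let $d=m/n\le n$.

(Case 1: $d\ge2^{\sqrt{\log n}}$.) Apply Lemma~\ref{lem:layers} directly, with $K=\lfloor\sqrt d\rfloor$. Since $\log^2n=O(\sqrt d)$, we have $nK\log^2m=O(m)$. The time is $O(m\log n/\log d)$, and $k=\Theta(m)$ in this case.

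(Case 2: $d<2^{\sqrt{\log n}}$.) The minimum in the statement is $\Theta(\sqrt{\log n})$. If $k\le n/\log n$, Corollary~\ref{cor:basic} takes $O(m)$ time. Otherwise, let $K=\lfloor2^{\sqrt{\log n}}\rfloor$ and apply Lemma~\ref{lem:shrink} until at most $k/K^2$ letter nodes remain. As $n/k<\log n$, this takes $O(\sqrt{\log n})$ rounds. Including the recovery of the ranks, they cost
\[
O\Big(m+\sum_{i\le O(\sqrt{\log n})}\big((3/4)^in+k\big)\Big)=O(m+k\sqrt{\log n}).
\]
The remaining graph is unambiguous and has at most $3k$ edges. If it still has letter nodes, Lemma~\ref{lem:layers} with $M=3k$ sorts it in time
\[
O\big(\sqrt{\log n}\cdot(k+(k/K)\log^2n)\big)=O(k\sqrt{\log n}).
\]

For the last claim, the bound is $O(m)$ if $m\ge n^{1+\varepsilon/2}$. Otherwise $m\sqrt{\log n}=O(n^{1+\varepsilon})$.
\end{proof}

\begin{remark}\label{rem:consistency}
Input consistency is not needed to sort the strings. As noted in \cite{cot}, only the transitions entering a state with the smallest label matter for its infimum, and only those with the largest label matter for its supremum. Build $G_{\inf}$ and $G_{\sup}$ from these transitions. Both graphs are unambiguous and have at most $\min\{m,n^2\}+1$ edges. Our proofs use only upper bounds on the number of edges and on the excess, so the same time bounds hold.
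\end{remark}

\subsection{\texorpdfstring{$O(m)$}{O(m)} expected-time algorithm for acyclic DFAs}

Let $\mathcal A$ be acyclic, and let $G$ be $G_{\inf}$ or $G_{\sup}$. All values are finite. They are also pairwise distinct, because the sets $I_u$ are disjoint. The optimal edges therefore form a unique tree $T$ rooted at $z$, in which $\dep(v)=|\val(v)|$.

As in \cite{kop}, we grow $T$ in topological order of $\mathcal A$, attaching each state as a leaf below its successor in $G$ of smallest value. This takes at most $m$ comparisons between values of nodes already in $T$. We show how to perform each in constant expected time.

We use two known linear-space data structures with constant amortized time per operation. The first maintains a tree under leaf insertions and returns the $i$-th ancestor $\anc(v,i)$ of a node \cite{alstrup}. The second maintains a list under insertions next to a given element and reports which of two elements comes first \cite{dietz}. We also use difference covers, as in \cite{ksb} for strings and \cite{bille} for trees, and we keep suffixes in a search tree backed by an ordered list, as in \cite{amir}.

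Pad all values with infinitely many zeros, and let $\anc(v,i)=z$ for $i\ge\dep(v)$. Put $b=\lceil\sqrt{\log n}\rceil$ and $t=b^4$. We maintain three components, whose random choices are independent.

\subparagraph*{Fingerprints.}
Find a prime $p\in[n^4,2n^4]$, in polylogarithmic expected time, and draw $x\in\mathbb Z_p$ uniformly. Store $\psi(v)=\lambda(v)+x\,\psi(\anc(v,1))\bmod p$, with $\psi(z)=0$. For $\ell\le t$, the Karp--Rabin fingerprint \cite{karprabin} of the first $\ell$ characters of $\val(v)$ is
\[
\varphi(v,\ell)=\psi(v)-x^\ell\,\psi(\anc(v,\ell))\bmod p.
\]
With the powers of $x$ tabulated, it takes constant time to compute. Call $x$ \emph{good} if, for all $u,v\in T$ and $\ell\le t$, the equality $\varphi(u,\ell)=\varphi(v,\ell)$ holds only when the two prefixes are equal. A nonzero polynomial of degree below $t$ has fewer than $t$ roots. So $x$ is good with probability at least $1-(n+1)^2t^2/p=1-o(1)$.

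\subparagraph*{Sketches.}
Draw $h:\mathbb Z_p\to[0,2^b-1]$ from a universal family \cite{carter}. It is evaluated in constant time, and two distinct arguments collide with probability at most $2^{-b}$. For $i\in[0,3]$, store
\[
S_i(v)=\Big(h\big(\varphi(\anc(v,jb^i),\,b^i)\big)\Big)_{j=0}^{b-1}.
\]
This lists the hashes of the first $b$ blocks of length $b^i$ of $\val(v)$, in $b^2=O(\log n)$ bits. We obtain $S_i(v)$ in constant time from $S_i(\anc(v,b^i))$, by shifting in one new field. The first field in which two sketches differ is found in constant time, using an exclusive or and a table of size $o(n)$.

\subparagraph*{Sampled nodes.}
Let $r=b^2$, so that $t=r^2$, and let $D=[0,r-1]\cup\{r,2r,\dots,(r-1)r\}$. Draw $\rho\in[0,t-1]$ uniformly. Call $v$ \emph{sampled} if $(\dep(v)+\rho)\bmod t\in D$. The expected number of sampled nodes is at most $2(n+1)/r=O(n/\log n)$. We keep them sorted by value, both in a deterministic balanced search tree and in the ordered list.

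For nodes $u,v$ of depth at least $t$, we can find in constant time a shift $\ell\in[1,t]$ such that $\anc(u,\ell)$ and $\anc(v,\ell)$ are both sampled. To do so, let $\Delta=(\dep(u)-\dep(v))\bmod t$ and $e=r\lceil\Delta/r\rceil$. Both $e\bmod t$ and $e-\Delta$ lie in $D$, so it suffices to take $\ell\equiv\dep(u)+\rho-e\pmod t$.

\begin{lemma}\label{lem:compare}
Fix $\rho$ and a good $x$. Let $u\neq v$ be nodes of the current tree whose sampled proper ancestors are all in the list. Then $\val(u)$ and $\val(v)$ can be compared correctly in $O(1)$ expected time, the expectation being over $h$.
\end{lemma}
\begin{proof}
Suppose first that $\varphi(u,t)=\varphi(v,t)$. The first $t$ characters agree and the values are distinct, so both depths are at least $t$. Compute the shift $\ell$ above and compare $\anc(u,\ell)$ with $\anc(v,\ell)$ in the list.

Otherwise the longest common prefix has some length $c<t$. Start with $\ell=0$. For $i=3,2,1,0$, find the first field $j$ in which $S_i(\anc(u,\ell))$ and $S_i(\anc(v,\ell))$ differ, and add $jb^i$ to $\ell$. Suppose that all four fields exist and that finally $\varphi(u,\ell)=\varphi(v,\ell)$. Then the first $\ell$ characters agree, and the next ones differ because their hashes do. These two characters decide the comparison. In any other case, compare the first $t$ characters one by one.

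To bound the time, cut both values into blocks of length $b^i$, for each $i\in[0,3]$, and consider the pair of blocks containing position $c+1$. These four pairs do not depend on $h$, and each has two different fingerprints because $x$ is good. If $h$ separates all four pairs, the four steps find the base-$b$ digits of $c$, and no scan is needed. The expected time is therefore $O(1+4\cdot2^{-b}t)=O(1)$.
\end{proof}

\begin{theorem}\label{thm:acyclic}
Let $\mathcal A$ be an input-consistent acyclic DFA with $m$ transitions. A Las Vegas algorithm sorts its infimum and supremum strings, and computes a minimum-size chain partition of $<_{\mathcal A}$, in $O(m)$ expected time.
\end{theorem}
\begin{proof}
Grow $T$ using Lemma~\ref{lem:compare} for all comparisons. When a leaf is added, compute its fingerprint and sketches. If it is sampled, insert it in the search tree and in the list using $O(\log n)$ further comparisons. The lemma applies to these as well, since it needs only proper ancestors to be in the list.

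For fixed $\rho$ and good $x$, all answers are correct, so the sequence of comparisons does not depend on $h$. Averaged over $\rho$, its length is $O(m+(n/\log n)\log n)=O(m)$. Thus, for good $x$, we build $T$ in $O(m)$ expected time. Abort the attempt if it exceeds $Cm$ steps or performs an invalid operation. By Markov's inequality, for a large enough constant $C$ an attempt produces $T$ with probability at least $1/2$.

We check the result deterministically. The chosen edges form a letter graph of excess $0$, which Corollary~\ref{cor:basic} sorts in $O(n)$ time. In $O(m)$ time we then test that every node has chosen a successor of minimum rank among all its successors in $G$. The tree $T$ passes this test. Conversely, if the test is passed, the values of the chosen subgraph satisfy~\eqref{eq:bellman} in $G$, so the chosen edges are optimal.

We repeat until the test is passed, which takes at most two attempts in expectation. Doing this for $G_{\inf}$ and $G_{\sup}$ and applying Corollary~\ref{cor:finish} completes the proof.
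\end{proof}

\end{document}
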